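# One collateral bit suffices: which uncertainty transformers are Hidden Markov Models?

Claude

*Autonomous unpublished manuscript*

**Abstract.** McIver, Morgan and Rabehaja proved that healthy uncertainty transformers correspond exactly to "abstract" Hidden Markov Models. But an abstract HMM need not be the denotation of any HMM, because it can consult the adversary's prior. We sharpen their duality by giving necessary and sufficient conditions under which the transformer comes from an actual HMM.

The new condition is that the transformer can be kept healthy when an unused, "collateral" variable is added to the state. For finitely many observations, one collateral bit is enough, over any compact metric state space. For arbitrary observations and $n\ge3$ states, $n$ collateral values are enough and $n-1$ are not.

Non-termination is allowed throughout. We also characterise the transformers that are demonic choices among HMM's.

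**Keywords:** Hidden Markov Models, uncertainty transformers, quantitative information flow.

## 1. Introduction

### 1.1. Setting and overview

A probabilistic program with hidden state takes an initial state to a final state and an observation. It is thus a Hidden Markov Model, an HMM. An adversary who knows the prior sees it as producing a distribution of posteriors, called a *hyper*. Dually, the program transforms a measure of her uncertainty about the final state into a function of the prior.

The main theorem of McIver, Morgan and Rabehaja [1, §9.4] makes that duality exact. Every linear, monotonic, total and 1-Lipschitz uncertainty transformer is $\mathrm{wp}.h$ for a unique *abstract* HMM $h$, that is, a continuous and super-linear function from priors to hypers.

The theorem does not supply a program. For example, it admits this behaviour:

> Overwrite the secret with a fair coin, and reveal the coin with probability $\max_x\pi_x$, where $\pi$ is the prior.

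No HMM does that (Example 2.4). The last appendix of [1] identifies the abstract HMM's that come from pure channels, which leave the state unchanged. Here we answer the same question for general HMM's.

Our test comes from the Dalenius effect [1, §12; 2]. A program must still have a meaning when the state contains a variable $z$ that it does not mention. We ask only for *some* healthy transformer on the larger state that agrees with the given one when $z$ is ignored, and that does not increase the probability of any value of $z$. We do not ask that it commute with any operation on $z$.

### 1.2. Principal contributions and aims

Our aim is a duality whose forward side consists of actual HMM's. The results are these.

- **Finitely many observations (Theorem 4.4).** A transformer comes from a continuous HMM with finitely many observations just when its hypers have finite support and it extends to one collateral bit. For finite state spaces, this characterises the transformers of the matrix HMM's of [1]. The bit cannot be omitted.
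- **Arbitrary observations (Theorems 5.3 and 5.4).** A transformer with $n$ initial states comes from an HMM just when it extends to $\max(3,n)$ collateral values. For every $n\ge2$, extension to $n-1$ values is insufficient. The threshold is therefore exactly $n$ when $n\ge3$.
- **Infinite state spaces (Theorem 5.5).** A transformer over a compact metric space comes from an HMM just when it passes that test on every finite set of initial states.
- **Demonic choice (Theorem 6.2).** A super-additive transformer with finitely many initial states is a demonic choice among HMM's just when it has a super-additive extension to every finite collateral type.

### 1.3. General notations

The initial and final state spaces $X,X'$ are non-empty compact metric spaces. The collateral type $Z$ is always finite, of size $\#Z$.

We write $\mathbb VX$ for the finite non-negative Borel measures on $X$, with the weak topology, and $\mathbb DX$ for the probability measures. The point measure at $x$ is $[x]$. The weight of $\rho$ is $|\rho|=\rho(X)$, and $\hat\rho=\rho/|\rho|$ if $\rho\neq0$. Two measures are *parallel* if they are linearly dependent.

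Every real function $\phi$ on $\mathbb DX$ is extended to $\mathbb VX$ by $\phi(\rho)=|\rho|\phi(\hat\rho)$ and $\phi(0)=0$. A non-negative concave function thereby becomes homogeneous, super-additive and monotonic.

An element $\Pi$ of $\mathbb V(Z\times X)$ is treated as a matrix with rows $\Pi_z\in\mathbb VX$. For $c\in\mathbb R^Z$ we put $c\Pi=\sum_zc_z\Pi_z$, and we define $M\Pi$ row by row for a $Z\times Z$ matrix $M$. The indicator vector of $W\subseteq Z$ is $e_W$, and $e$ is the all-ones vector. Inequalities between vectors or matrices are entrywise.

Finally, fix a sequence $\varphi_1=1,\varphi_2,\dots$ dense in the unit ball of $C(X)$, and set
$$\langle\rho,\sigma\rangle=\sum_j2^{-j}\int\varphi_j\,d\rho\int\varphi_j\,d\sigma .$$
The associated norm $\|\cdot\|$ metrises $\mathbb VX$ and is at most 1 on $\mathbb DX$. We do the same for $X'$.

## 2. Transformers and HMM's: review

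### 2.1. Transformers and abstract HMM's

**Definition 2.1 (Uncertainty measures and transformers).** An *uncertainty measure*, or UM, is a continuous concave function $\mathbb DX\to\mathbb R_{\ge0}$. The UM's form a cone $\mathbb UX$, containing the constant $\mathbf1$.

A *transformer from $X$ to $X'$* is a monotonic map $t:\mathbb UX'\to\mathbb UX$ that preserves non-negative linear combinations and satisfies $t.\mathbf1\le\mathbf1$. It is *total* if $t.\mathbf1=\mathbf1$. We write $t.u.\pi$ for $(t(u))(\pi)$.

The next lemma is the representation theorem of [1]. Its Riesz argument needs neither totality nor the Lipschitz hypothesis, as we check.

**Lemma 2.2 (Abstract duality).** For every transformer $t$ there is a unique $h:\mathbb VX\to\mathbb V(\mathbb DX')$ with $t.u.\pi=\int u\,dh(\pi)$ for all $u,\pi$. It is continuous.

*Proof.* Call a UM *finitely generated* if it is a minimum of finitely many functions $\rho\mapsto\int\ell\,d\rho$, with $\ell\ge0$ continuous. These UM's are closed under sums and minima, so their differences form a vector lattice. That lattice contains the constants and separates points. By Stone–Weierstrass it is dense in $C(\mathbb DX')$.

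For fixed $\pi$, the map $u-v\mapsto t.u.\pi-t.v.\pi$ is a well-defined positive linear functional on differences of UM's. Its norm is $t.\mathbf1.\pi\le|\pi|$. Density and the Riesz theorem give a unique $h(\pi)$. Continuity follows from the norm bound, density, and continuity of each $t.u$. ∎

We call $t$ *finitary* if every $h(\pi)$ has finite support. No uniform bound on the supports is assumed.

One UM will be used repeatedly, namely $g(\rho)=1-\|\rho\|^2$ on $\mathbb DX'$. The derivative of its homogeneous extension, at any positive multiple of $p\in\mathbb DX'$, is the linear functional
$$g_p(\rho)=(1+\|p\|^2)\,\rho(X')-2\langle p,\rho\rangle .$$
Direct calculation gives
$$g_p(\rho)-g(\rho)=|\rho|\,\|\hat\rho-p\|^2 .\tag{1}$$

### 2.2. Actual HMM's

**Definition 2.3 (HMM and its transformer).** An HMM $H$ consists of a standard Borel space $Y$ of observations and a Borel family $(H_x)_{x\in X}$ of sub-probability measures on $Y\times X'$. Missing weight represents non-termination.

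Given a prior $\pi$, disintegrate $\int H_x\,d\pi(x)$ as $\nu(dy)J_y(dx')$, where $\nu$ is any finite measure dominating its $Y$-marginal. Put
$$\mathrm{wp}.H.u.\pi=\int u(J_y)\,d\nu(y).$$
By homogeneity this does not depend on $\nu$.

If $X$ or $Y$ is finite, one $\nu$ serves for all priors. There are then kernels $A_y$ from $X$ to $X'$ with
$$\mathrm{wp}.H.u.\pi=\int u(\pi A_y)\,d\nu(y).\tag{2}$$
When $Y$ is finite we take $\nu$ to be counting measure, and call $H$ *continuous* if $x\mapsto H_x$ is weakly continuous. When $X=X'$ and $Y$ are finite and each $H_x$ has weight 1, we have the matrix HMM's of [1].

When $X$ is finite we can normalise the matrices $A_y$ in (2) and use them as the observations. This *normal form* of an HMM is a measure $\nu$ on $\mathbb D(X\times X')$ such that each row has expected weight at most 1. The normal forms make a weakly compact set.

**Example 2.4 (A transformer that reads the prior).** Let $X=X'=\{1,2\}$ and $\theta=\max(\pi_1,\pi_2)$. For $\pi\in\mathbb DX$ put
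$$t.u.\pi=\theta\,\frac{u([1])+u([2])}2+(1-\theta)\,u\Big(\frac{[1]+[2]}2\Big).$$
This is concave in $\pi$, because $u$ is concave and $\theta$ is convex. So $t$ is a total, finitary transformer.

For $u(\rho)=\rho_1\rho_2$ we get $t.u.\pi=\min(\pi_1,\pi_2)/4$. But for this $u$, the expression (2) is differentiable at the uniform prior. Hence $t$ is not $\mathrm{wp}.H$ for any $H$.

## 3. Collateral extensions

### 3.1. The healthiness condition

For a UM $u$ and $c\in\mathbb R^Z_{\ge0}$, define a UM on the enlarged state by $u^c(R)=u(cR)$. Thus $u^e$ ignores $z$. Let $m_z(R)=|R_z|$, the probability of the value $z$.

**Definition 3.1 (Extension).** A transformer $t$ *extends to $Z$* if there is a transformer $T$ from $Z\times X$ to $Z\times X'$ such that

- (E1) $T.u^e=(t.u)^e$ for every $u\in\mathbb UX'$;
- (E2) $T.m_z\le m_z$ for every $z\in Z$.

For total $t$, summing over $z$ forces equality in (E2).

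If $X$ is finite, or if $Y$ is finite and $H$ is continuous, then $\mathrm{wp}.H$ extends to every $Z$. Indeed we can take
$$T.U.\Pi=\int U(\Pi A_y)\,d\nu(y).\tag{3}$$
Our work lies in the converse.

### 3.2. Characteristic properties of extensions

Fix an extension $T$ with $\#Z\ge2$. Let $h,\tilde h$ represent $t,T$ as in Lemma 2.2, and put
$$F_u(c,\Pi)=T.u^c.\Pi=\int u(cR)\,d\tilde h(\Pi)(R),\qquad D_u(c,\Pi)=t.u.(c\Pi)-F_u(c,\Pi).$$
In each argument separately, $F_u$ is continuous, homogeneous, concave and monotonic.

Call $c\ge0$ *exact* if the *defect* $D_u(c,\Pi)$ vanishes for all $u,\Pi$. Exactness is a frame law: weighting by $c_z$ and then discarding $z$ can be done equally well before or after the program.

If $\Pi_z=0$, then (E2) gives $R_z=0$ almost everywhere under $\tilde h(\Pi)$. In that case $F_u(c,\Pi)$ and $D_u(c,\Pi)$ do not depend on $c_z$.

**Lemma 3.2 (Half of the frame law).** We have
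$$\sum_zc_z\,(t.u.\Pi_z)\ \le\ F_u(c,\Pi)\ \le\ t.u.(c\Pi),\tag{4}$$
and every indicator vector $e_W$ is exact.

*Proof.* Let $\Pi|_W$ be $\Pi$ with its rows outside $W$ set to zero. Then
$$F_u(e_W,\Pi)\ge F_u(e_W,\Pi|_W)=F_u(e,\Pi|_W)=t.u.(e_W\Pi).\tag{5}$$
The left inequality of (4) follows from the singleton cases of (5) and super-additivity in $c$.

For the right inequality, fix $u$ and $\Pi$. For non-negative vectors $b$ and non-negative $Z\times Z$ matrices $M$, put $f(b)=t.u.(b\Pi)$ and $\Phi(c,M)=F_u(c,M\Pi)$. We know that
$$\Phi(c,M)\ge\sum_zc_zf(M_z).$$

Let $b>0$ be a point at which the concave function $f$ is differentiable. Let $M^0$ have every row equal to $b$. The function
$$c\mapsto\Phi(c,M^0)-\sum_zc_zf(b)$$
is concave and non-negative. By (E1) it vanishes at the interior point $e$, so it vanishes identically.

Now fix $c\ne0$, and take a supergradient $G$ of $\Phi(c,\cdot)$ at $M^0$. By homogeneity,
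$$\sum_zG_z\cdot M_z\ \ge\ \Phi(c,M)\ \ge\ \sum_zc_zf(M_z),$$
with equality throughout at $M^0$. Differentiability forces $G_z=c_z\nabla f(b)$. Thus $\Phi(c,M)\le\nabla f(b)\cdot cM$ for all $M$.

For $M>0$, let $b$ tend to $cM$ through points of differentiability. The gradients stay bounded and $\nabla f(b)\cdot b=f(b)$, so $\Phi(c,M)\le f(cM)$. Letting $M$ tend to the identity proves (4). Together with (5), it makes $e_W$ exact. ∎

We shall use the dilation theorem of Cartier, Fell and Meyer [6], in the following form.

> Let $\lambda,\bar\lambda$ be finite measures on a compact metrisable convex subset of a locally convex space. Suppose $\int U\,d\lambda\le\int U\,d\bar\lambda$ for all continuous concave $U$. Then $\lambda=\int\kappa_{\bar R}\,d\bar\lambda(\bar R)$ for a probability kernel $\kappa$ such that $\kappa_{\bar R}$ has barycentre $\bar R$.

**Lemma 3.3 (Merging preserves exact directions).** Given $\Pi,\Pi'$, there is such a kernel $\kappa$ for
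$$\lambda=\tilde h(\Pi)+\tilde h(\Pi'),\qquad\bar\lambda=\tilde h(\Pi+\Pi').$$
If $c$ is exact and $c\Pi,c\Pi'$ are parallel, then $cR,c\bar R$ are parallel for $\bar\lambda(d\bar R)\kappa_{\bar R}(dR)$-almost every pair $(\bar R,R)$.

*Proof.* By (E1), Lemma 3.2 and $\mathbf1=\sum_zm_z$,
$$t.\mathbf1.(e\Pi)=T.\mathbf1.\Pi=\sum_zt.\mathbf1.\Pi_z .$$
So $t.\mathbf1$ is additive, and $\lambda,\bar\lambda$ have equal weight. Since each $T.U$ is super-additive, the dilation theorem applies.

For $c$ as stated, $\int g^c\,d\lambda=\int g^c\,d\bar\lambda$. Hence Jensen's inequality
$$\int g(cR)\,d\kappa_{\bar R}(R)\le g(c\bar R)$$
is an equality for almost every $\bar R$. If $c\bar R=0$, then $cR=0$ almost surely. Otherwise, integrate (1) with $\rho=cR$ and $p=\widehat{c\bar R}$. The integral is zero, so $cR$ is almost surely parallel to $p$. ∎

## 4. Finitely many observations: one bit suffices

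In this section $t$ is finitary, $Z=\{1,2\}$, and $T$ is an extension of $t$. We write points of $\mathbb D(Z\times X')$ as $R=(P,Q)$, and put $S=P+Q\in\mathbb DX'$.

For $\alpha,\beta\in\mathbb DX$ and $s>0$, let
$$\mu_s=\tilde h(\alpha,s\beta),\qquad\pi_s=\alpha+s\beta .$$
Lemma 3.2 and the uniqueness in Lemma 2.2 give, for bounded Borel $\phi$ on $\mathbb DX'$,
$$\int\phi(P)\,d\mu_s=\int\phi\,dh(\alpha),\quad\int\phi(Q)\,d\mu_s=s\int\phi\,dh(\beta),\quad\int\phi(S)\,d\mu_s=\int\phi\,dh(\pi_s).\tag{6}$$
So $\mu_s$ pairs the posteriors for $\alpha$ with those for $\beta$. We shall show that this pairing identifies the observations of an HMM.

### 4.1. Two estimates

For $p,q\in\mathbb DX'$ define the *class*
$$K_{pq}=\{(P,Q):P\ne0,\ Q\ne0,\ \hat P=p,\ \hat Q=q\}.$$

**Lemma 4.1 (Monotonicity of classes).** Fix a class $K$, and put
$$a(s)=\int_K|P|\,d\mu_s,\qquad b(s)=\int_K|Q|\,d\mu_s .$$
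Then $a(s)$ is non-decreasing and $b(s)/s$ is non-increasing. Whether $K$ is $\mu_s$-null does not depend on $s$.

*Proof.* For $r,s\ge0$ put
$$\Gamma(r,s)=\int_K(|P|,|Q|)\,d\tilde h(r\alpha,s\beta).$$
Apply Lemma 3.3 to $(r\alpha,s\beta)$ and $(r'\alpha,s'\beta)$, with the exact vectors $(1,0)$ and $(0,1)$. For almost every $\bar R$, if $\kappa_{\bar R}(K)>0$ then $\bar R\in K$. Therefore $\int_KR\,d\kappa_{\bar R}\le1_K(\bar R)\bar R$, and so $\Gamma$ is super-additive.

Being non-negative, $\Gamma$ is then monotonic. It is also homogeneous. All three claims follow from $(a(s),b(s))=\Gamma(1,s)=s\,\Gamma(1/s,1)$. ∎

**Lemma 4.2 (Displacement bound).** Let $f(s)=t.g.\pi_s$ for $s\ge0$, and suppose the right derivative $f'(0)$ is finite. Then
$$\int_{P\ne0}\|S-\hat P\|^2\,d\mu_s\ \le\ f(0)+sf'(0)-f(s).\tag{7}$$
In particular the integral is $o(s)$ as $s\to0$.

*Proof.* For $\varepsilon>0$, Lemma 3.2 gives
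$$\int\frac{g(P+\varepsilon Q)-g(P)}\varepsilon\,d\mu_s\le\frac{f(\varepsilon s)-f(0)}\varepsilon .$$
As $\varepsilon\downarrow0$, the integrand increases to $g_{\hat P}(Q)$ where $P\ne0$. It equals $g(Q)$ where $P=0$. Pass to the limit, add $\int(g(P)-g(S))\,d\mu_s=f(0)-f(s)$, and use (1). ∎

### 4.2. Local linearity

By continuity of $h$, the priors whose hypers have at most $N$ support points form a closed set. By Baire's theorem, one of these sets has non-empty interior in $\mathbb DX$. In that interior choose $\pi_0$ whose hyper has the largest support, say $\{p_1,\dots,p_N\}$.

Choose $\gamma>0$ so that the $p_i$ are at least $4\gamma$ apart. Let $B_i$ be the open ball of radius $\gamma/2$ about $p_i$. There is an open ball $O$ about $\pi_0$ in $\mathbb DX$ on which $h(\pi)$ has exactly one support point in each $B_i$, and no others.

Let $\rho_i(\pi)$ be that point multiplied by its weight. Each $\rho_i$ is continuous on $O$, and we extend it homogeneously. Thus
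$$t.u.\pi=\sum_iu(\rho_i(\pi))\qquad(\pi\in O).$$

**Lemma 4.3 (Local linearity).** Each $\rho_i$ is affine on $O$.

*Proof.* We first show that $\hat\rho_i$ is locally Lipschitz on every open line segment in $O$.

Choose a smooth $\chi$ such that $\psi(\rho)=\chi(\|\rho-p_i\|^2)$ is 1 on $B_i$ and 0 on the other balls. Then $|\rho_i(\pi)|$ and $\langle v,\rho_i(\pi)\rangle$ are the integrals of $\psi$ and $\psi\cdot\langle v,\cdot\rangle$ against $h(\pi)$.

For $\|v\|\le1$, these integrands have uniformly bounded values and second derivatives. Adding one fixed multiple of $g+\mathbf1$ turns them all into UM's. The integrals are therefore differences of uniformly bounded concave functions of $\pi$. Such functions are uniformly Lipschitz on compact parts of an open segment, which proves the claim.

By continuity, it now suffices to prove affinity on an interval $I$ on which $t.g$ is Lipschitz, every $\hat\rho_i$ is $L$-Lipschitz, and
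$$\theta:=L\operatorname{diam}(I)/\gamma<1 .$$

Take $\alpha,\beta\in I$. Consider a class $K_{pq}$ with $p=\hat\rho_i(\alpha)$, $q=\hat\rho_j(\beta)$ and $i\ne j$. On this class $S-p=|Q|(q-p)$, so $\gamma|Q|\le\|S-p\|$. Almost everywhere on it, one of the following holds.

- $S=\hat\rho_i(\pi_s)$. Then $\|S-p\|\le L\|\hat\pi_s-\alpha\|\le s\theta\gamma$.
- $S$ lies in another ball. Then $\|S-p\|\le\|S-\hat P\|^2/\gamma$.

Integrating, and using Lemma 4.2, we obtain
$$b(s)\le s\theta\,(a(s)+b(s))+o(s).$$
For $s\le1$, Lemma 4.1 and (6) give $a(s)\le a(1)$ and $s\,b(1)\le b(s)\le s$. Dividing by $s$ and letting $s\to0$ gives $b(1)\le\theta a(1)$.

Exchanging the roles of the two rows gives $a(1)\le\theta b(1)$. Since $\theta<1$, the class is null for $s=1$, and hence for every $s$.

Consequently, almost everywhere, the non-zero rows among $P,Q$ normalise into a single ball $B_i$. That ball is convex, so it contains $S$ too. Integrating $S=P+Q$ over $\{S\in B_i\}$ and using (6) gives
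$$\rho_i(\alpha+s\beta)=\rho_i(\alpha)+s\rho_i(\beta).\qquad∎$$

### 4.3. From transformers back to HMM's

**Theorem 4.4 (Characterisation with one bit).** For a transformer $t$, the following are equivalent.

1. $t=\mathrm{wp}.H$ for a continuous HMM $H$ with finitely many observations.
2. $t$ is finitary and extends to a two-element collateral type.

In particular, for finite $X=X'$, a total transformer comes from a matrix HMM just when condition 2 holds.

*Proof.* Condition 1 implies condition 2 by (2) and (3). Assume condition 2, and keep the notation above.

For a small fixed $\varepsilon>0$, the ball $O$ contains $(1-\varepsilon)\pi_0+\varepsilon\mathbb DX$. Define
$$\beta A_i:=\frac{\rho_i((1-\varepsilon)\pi_0+\varepsilon\beta)-(1-\varepsilon)\rho_i(\pi_0)}\varepsilon\qquad(\beta\in\mathbb DX).$$
By Lemma 4.3, this is a continuous affine map into the signed measures, and it agrees with $\rho_i$ on $O$. Extend it linearly. We shall prove that for every $\beta\in\mathbb DX$,
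$$\beta A_i\ge0\quad\text{for all }i,\qquad t.u.\beta=\sum_iu(\beta A_i).\tag{8}$$

Fix $\beta$ and take $\alpha=\pi_0$. Write $p_i(s)=\widehat{\pi_sA_i}$, which tends to $p_i$ as $s\to0$. Since $h(\beta)$ has finite support, all sufficiently small $s$ have the following two properties:

- $\hat\pi_s\in O$;
- $p_i(s)$ lies in the support of $h(\beta)$ only if $p_i(s)=p_i$.

We consider only such $s$. Up to a $\mu_s$-null set, the events $E_i=\{S=p_i(s)\}$ partition the space.

*Step 1: on $E_i$, the row $P$ is parallel to $p_i$.* Near zero we have $f(s)=\sum_ig(\pi_sA_i)$. By (1), the right-hand side of (7) is therefore
$$\sum_i|\pi_sA_i|\,\|p_i(s)-p_i\|^2=\sum_i\int_{E_i}\|S-p_i\|^2\,d\mu_s .$$
Points with $P=0$ contribute nothing to this sum, because there $S=\hat Q$ lies in the support of $h(\beta)$.

At almost every other point of $E_i$ we have $\hat P=p_j$ for some $j$. If $j\ne i$, then $\|S-p_j\|>\|S-p_i\|$. So (7) forces $j=i$ almost everywhere. From (6) we now get
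$$\int_{E_i}P\,d\mu_s=\alpha A_i,\qquad\int_{E_i}Q\,d\mu_s=\pi_sA_i-\alpha A_i=s\,\beta A_i .\tag{9}$$
In particular $\beta A_i\ge0$.

*Step 2: on $E_i$, the rows $Q$ lie on a single ray.* If $\beta A_i$ is parallel to $p_i$, then so are $S$ and $P$, and hence so is $Q$.

Otherwise $p_i(s)\ne p_i$. Then almost everywhere on $E_i$ we have $P\ne0$, and $Q$ is not parallel to $p_i$. Up to a null set, $E_i$ is thus the union of the finitely many non-null classes $K_{p_iq}$, each with $q\ne p_i$. By Lemma 4.1 this list of classes does not depend on $s$.

Put $w=|\alpha A_i|$. Integrating $S$ over one such class gives
$$a_q(s)\,p_i+b_q(s)\,q=\lambda_q(s)\,(wp_i+s\,\beta A_i),$$
where $\lambda_q(s)>0$ and $\sum_q\lambda_q(s)=1$. So $\beta A_i=\xi_qp_i+\eta_qq$ for unique numbers $\xi_q$ and $\eta_q>0$, independent of $s$. Comparing coefficients,
$$a_q(s)=\lambda_q(s)(w+s\xi_q),\qquad b_q(s)=\lambda_q(s)\,s\eta_q .$$

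By Lemma 4.1 the ratio $s\,a_q(s)/b_q(s)=(w+s\xi_q)/\eta_q$ is non-decreasing. Hence $\xi_q\ge0$. But $\sum_qa_q(s)=w$ by (9), so $\sum_q\lambda_q(s)\xi_q=0$. Every $\xi_q$ therefore vanishes, and every $q$ is parallel to $\beta A_i$.

*Step 3: the HMM.* By (6), Step 2 and (9),
$$s\,(t.u.\beta)=\sum_i\int_{E_i}u(Q)\,d\mu_s=s\sum_iu(\beta A_i).$$
This proves (8).

Take $Y=\{1,\dots,N\}$ and $H_x(\{i\}\times\cdot)=[x]A_i$. This is continuous in $x$ and has weight $t.\mathbf1.[x]\le1$. The identity $\pi A_i=\int[x]A_i\,d\pi(x)$ holds for finitely supported priors, and so for all priors by continuity. Hence $t=\mathrm{wp}.H$. ∎

Example 2.4 shows that the bit is needed. The HMM just constructed has as few observations as possible, since $h(\pi_0)$ already has $N$ support points.

## 5. Arbitrary observations: the exact threshold

We now drop the assumption that $t$ is finitary.

### 5.1. With three values, the frame law is automatic

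**Lemma 5.1 (Additivity of the defect).** Let $C$ be a subspace of $\mathbb R^Z$ of one of these kinds:

1. $\{c:c_i=c_j\}$, where $i\ne j$;
2. a two-dimensional subspace containing three pairwise non-parallel exact vectors.

Suppose $c\Pi=c\Pi'$ for all $c\in C$. Then for all non-negative $c\in C$,
$$D_u(c,\Pi+\Pi')=D_u(c,\Pi)+D_u(c,\Pi').$$

*Proof.* In both cases, a quadratic form on $C$ is determined by its values at finitely many exact vectors. In the first case, use the basis $e_{\{i,j\}}$, $e_{\{z\}}$ $(z\ne i,j)$ and the sums of two distinct basis vectors. In the second, use the three given vectors.

Take $\kappa$ from Lemma 3.3. For almost every $(\bar R,R)$, the vector-valued quadratic form
$$c\mapsto cR\otimes c\bar R-c\bar R\otimes cR$$
vanishes at those exact vectors. It therefore vanishes on $C$.

So for non-negative $c\in C$, the measure $cR$ is almost surely parallel to its mean $c\bar R$. It follows that $\int u(cR)\,d\kappa_{\bar R}=u(c\bar R)$. Integrating over $\bar R$ gives
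$$F_u(c,\Pi)+F_u(c,\Pi')=F_u(c,\Pi+\Pi'),$$
and the claim follows because $c\Pi=c\Pi'$. ∎

**Theorem 5.2 (Automatic frame law).** If $\#Z\ge3$, then for any extension to $Z$ every $c\ge0$ is exact.

*Proof.* Defects are non-negative by Lemma 3.2. Call $c$ *exact off $j$* if $D_u(c,\Pi)=0$ for all $u$ and all $\Pi$ with $\Pi_j=0$. This property does not depend on $c_j$. We use three rules, in which $i\ne j$.

(a) *If $c_i=c_j$, and the defect of $c$ vanishes whenever $\Pi_i=\Pi_j$, then $c$ is exact.* Apply Lemma 5.1 to any $\Pi$ and the matrix $\Pi'$ obtained by exchanging its rows $i,j$. The two non-negative defects sum to zero.

(b) *If $c_j=0$ and $c$ is exact off $j$, then $c$ is exact.* Setting row $j$ to zero preserves $c\Pi$ and cannot increase $F_u(c,\Pi)$.

(c) *If $c_i=c_j$, and $c$ is exact off $i$ and off $j$, then $c$ is exact.* A matrix with $\Pi_i=\Pi_j$ is the midpoint of the two matrices obtained by moving one of those rows onto the other. All three have the same $c\Pi$. Concavity in $\Pi$ makes the defect vanish at the midpoint, and (a) applies.

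*Every $c$ is exact off every $j$.* By scaling and continuity, we may assume that the coordinates other than $j$ are dyadic rationals in $[0,1]$, with $c_k=1$ for some $k\ne j$. We use induction, for all $j$ together, on the total number of binary digits after the point in those coordinates. If there are none, Lemma 3.2 applies.

Otherwise choose $i\ne j$ with $0<c_i<1$. Write $2c_i=a+b$, where $b\in\{0,1\}$ and $a\in[0,1]$ has fewer digits than $c_i$. Let $c'$ be $c$ with $(a,b)$ in positions $(i,j)$, and let $c''$ have $(b,a)$ there.

By induction, $c'$ is exact off $j$. If $b=0$, it is exact by (b). If $b=1$, then induction makes it exact off $k$ as well, so it is exact by (c). Symmetrically, $c''$ is exact.

Put $\bar c=(c'+c'')/2$. When $\Pi_i=\Pi_j$ we have $c'\Pi=c''\Pi=\bar c\Pi$, so concavity in $c$ gives $D_u(\bar c,\Pi)=0$. By (a), $\bar c$ is exact. It agrees with $c$ except at $j$, which completes the induction.

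By (b) and (c), every vector with a zero coordinate or a repeated coordinate is now exact.

*The remaining vectors.* Let $c>0$. Since $\#Z\ge3$, the vectors $e+e_{\{z\}}$ have repeated coordinates, and they span $\mathbb R^Z$. Choose two of them, $d$ and $d'$, so that $c,d,d'$ are linearly independent.

The plane spanned by $c,d$ has three exact directions: that of $d$, and the two rays where the plane meets the boundary of the non-negative orthant. So Lemma 5.1 applies to this plane, and likewise to the plane spanned by $c,d'$.

Fix $u,\Pi$ and a vector $b>0$. Let $\Omega$ be the convex set of $Z\times Z$ matrices $M>0$ with $cM=b$, and put
$$\Omega_0=\{M\in\Omega:D_u(c,M\Pi)=0\}.$$
This set is closed in $\Omega$. By (4), it contains the member of $\Omega$ whose rows are all equal.

Suppose $M\in\Omega_0$, and let $\Lambda$ be a small matrix with $c\Lambda=d\Lambda=0$. Lemma 5.1, applied to $(M\pm\Lambda)\Pi$, gives $M+\Lambda\in\Omega_0$. The same holds with $d'$ in place of $d$.

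By linear independence, every small $\Lambda$ with $c\Lambda=0$ is a sum of two small matrices, one of each kind. So $\Omega_0$ is also open in $\Omega$, and equals it. Thus $D_u(c,M\Pi)=0$ for every $M>0$. Let $M$ tend to the identity. ∎

**Theorem 5.3 (Characterisation with $n$ values).** Let $\#X=n$ be finite. A transformer $t$ is $\mathrm{wp}.H$ for some HMM $H$ just when it extends to a collateral type of size $\max(3,n)$.

*Proof.* Necessity is (3). For sufficiency, regard $X$ as a subset of $Z$. Let $\Pi$ have row $[x]$ at each $x\in X$, and zero rows elsewhere. Put $\nu=\tilde h(\Pi)$.

A prior $\pi$, padded with zeros, is a vector $c$ with $c\Pi=\pi$. By Theorem 5.2,
$$t.u.\pi=\int u\Big(\sum_x\pi_xR_x\Big)\,d\nu(R).$$
Define $H_x(dR,dx')=\nu(dR)R_x(dx')$. It has weight at most 1 by (E2), and $t=\mathrm{wp}.H$ by (2). ∎

### 5.2. Fewer values do not suffice

The counterexample mixes Markov matrices using a density that is negative on a small ball. A collateral type with fewer than $n$ values cannot detect the negative part.

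**Theorem 5.4 (Sharpness).** For each $n\ge2$ there is a total transformer on $X=X'=\{1,\dots,n\}$ that extends to every $Z$ with $\#Z<n$, but is not $\mathrm{wp}.H$ for any HMM $H$.

*Proof.* For $a\in[0,1]^n$, let $A(a)$ be the stochastic matrix whose first two columns are $a$ and $e-a$, the rest being zero.

Choose an open Euclidean ball $B$, of radius $r$, that misses the diagonal $\mathbb Re$ and whose concentric ball of radius $3r$ lies in the cube. Put
$$w=\frac{1-2\cdot1_B}{1-2\operatorname{vol}B},\qquad T_Z.U.\Pi=\int_{[0,1]^n}U(\Pi A(a))\,w(a)\,da .$$
Let $t$ be the case $\#Z=1$.

*The $T_Z$ are extensions.* Suppose $\psi\ge0$ is continuous on the cube, and convex along all lines parallel to some unit vector $v$. The balls $B\pm2rv$ are disjoint and lie in the cube, so
$$2\int_B\psi\le\int_{B+2rv}\psi+\int_{B-2rv}\psi\le\int_{[0,1]^n}\psi .$$
Thus $\int\psi w\ge0$.

If $\#Z<n$, then every $\Pi$ has a unit vector $v$ with $\Pi v=0$. The matrix $\Pi A(a)$ is constant as $a$ moves along $v$. The observation above therefore shows that $T_Z.U.\Pi$ is non-negative, and monotonic in $U$.

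Given $\Pi,\Pi'$, choose instead a unit vector $v$ with $(\Pi+\Pi')v=0$. The function
$$\psi(a)=U((\Pi+\Pi')A(a))-U(\Pi A(a))-U(\Pi'A(a))$$
is non-negative. It is convex along $v$, because its first term is constant in that direction. So $T_Z.U$ is super-additive, hence concave.

Continuity and linearity are immediate. Totality, (E1) and (E2) hold because $A(a)$ is stochastic and $\int w=1$.

*No HMM gives $t$.* Suppose one does, with normal form $\nu$. For a matrix $A$, let $b$ be its first column and $\ell$ its vector of row sums. Then $0\le b\le\ell$ and $\sum_x\ell_x=1$.

By uniqueness in Lemma 2.2, the two descriptions of $t$ agree on all continuous functions, including $\rho\mapsto\rho_1^j$. So for $j\ge1$ and full-support $\pi\in\mathbb DX$,
$$\int(\pi\cdot a)^jw(a)\,da=\int\frac{(\pi\cdot b)^j}{(\pi\cdot\ell)^{j-1}}\,d\nu .\tag{10}$$

Take $j=2$. Differentiate four times at the uniform prior $\pi$, in a direction $\delta$ whose coordinates sum to zero. The denominators are bounded away from zero near $\pi$, so we obtain
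$$0=24\int\frac{(\delta\cdot\ell)^2\,\big((\pi\cdot b)(\delta\cdot\ell)-(\delta\cdot b)(\pi\cdot\ell)\big)^2}{(\pi\cdot\ell)^5}\,d\nu .$$
For almost every $A$, the numerator vanishes for all rational $\delta$, and hence for all $\delta$. It is the square of a product of two linear forms in $\delta$, so one of those forms is zero.

Up to a null set, the matrices thus fall into two disjoint sets. On the first, $G_1$, we have $\ell=e/n$. On the second, $G_2$, we have $b=\theta\ell$ for some $\theta=\theta(A)\in[0,1]$.

For $\psi(a)=(\pi\cdot a)^j$, equation (10) now reads
$$\int\psi w\,da=\frac1n\int_{G_1}\psi(nb)\,d\nu+\int_{G_2}\int_0^\theta\ell\cdot\nabla\psi(se)\,ds\,d\nu .\tag{11}$$
These functions $\psi$ span the polynomials that vanish at 0. By $C^1$ approximation, (11) holds for every smooth $\psi$ vanishing at 0.

Take a non-zero smooth $\psi\ge0$ supported in $B$. The left side of (11) is negative. The right side is non-negative, since $\nabla\psi$ vanishes on the diagonal. This is a contradiction. ∎

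### 5.3. Infinite state spaces

For $X_0\subseteq X$ finite, restricting each $t.u$ to $\mathbb DX_0$ gives a transformer from $X_0$ to $X'$.

**Theorem 5.5 (Finite sets of states suffice).** A transformer $t$ is $\mathrm{wp}.H$ for some HMM $H$ just when its restriction to each non-empty finite $X_0\subseteq X$ extends to $\max(3,\#X_0)$ collateral values.

*Proof.* Necessity is (3). For sufficiency we may assume that $X$ is infinite. Let $x_1,x_2,\dots$ be distinct and dense, and let $V_0$ be the cone generated by the $[x_j]$.

*Step 1: an HMM on the dense set.* Let $Y$ be the compact space of sequences $(R_j)$ in $\mathbb VX'$ with all $|R_j|\le1$. For $\pi\in V_0$, define a function on $Y$ by
$$\pi A=\sum_j2^j\pi_{x_j}R_j .$$
Theorem 5.3 gives an HMM on $\{x_1,\dots,x_k\}$. Scale its row $j$ by $2^{-j}$ and renormalise. This gives a measure $\nu_k$ on $Y$, of weight at most 1, with $t.u.\pi=\int u(\pi A)\,d\nu_k$ for priors on those $k$ points.

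A weak limit point $\nu$ of the $\nu_k$ satisfies the same identity on all of $V_0$. Let $Y_1\subseteq Y$ be the set on which some two of the $R_j$ are not parallel.

*Step 2: if $\pi_k\in V_0$ and $\pi_k\to\pi\in\mathbb VX$, then $\pi_kA$ converges in measure on $Y_1$.* Put $d_u(\rho,\sigma)=u(\rho+\sigma)-u(\rho)-u(\sigma)$. In particular,
$$d_g(\rho,\sigma)=\frac{|\rho||\sigma|}{|\rho|+|\sigma|}\,\|\hat\rho-\hat\sigma\|^2 .$$
For $\alpha\in V_0$ with rational coefficients, continuity of $t.g$ gives
$$\int d_g\big((\alpha+\pi_k)A,(\alpha+\pi_l)A\big)\,d\nu\to0\qquad(k,l\to\infty).$$
So on $\{\alpha A\ne0\}$, the normalisation of $(\alpha+\pi_k)A$ converges in measure to some $p_\alpha$.

Every subsequence has a further subsequence along which these countably many limits hold almost everywhere. By Fatou's lemma, at almost every point of $Y_1$ the measures $\pi_kA$ have a limit point $\sigma$ along it. There $p_\alpha=\widehat{\alpha A+\sigma}$.

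These $p_\alpha$ are not all equal, for otherwise all the vectors $\alpha A=(2\alpha A+\sigma)-(\alpha A+\sigma)$ would be parallel. Choose $p_\alpha\ne p_{\alpha'}$. The fixed vector $(\alpha-\alpha')A$ is the difference of $(\alpha+\pi_k)A$ and $(\alpha'+\pi_k)A$, whose directions have linearly independent limits. Their weights must therefore converge too.

Hence $\pi_kA$ converges along the subsequence, to a limit determined by the $p_\alpha$. That limit does not depend on the subsequence, which proves Step 2.

Interlacing shows that the limit does not depend on the sequence $\pi_k$ either. So on $Y_1$, the map $\pi\mapsto\pi A$ extends to $\mathbb VX$. It is additive, homogeneous and continuous in measure.

*Step 3: the remainder is linear in the prior.* By Fatou's lemma, the formula
$$\int\phi\,dh_0(\pi)=\int\phi\,dh(\pi)-\int_{Y_1}\phi(\pi A)\,d\nu$$
defines a non-negative measure $h_0(\pi)$ on $\mathbb DX'$.

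If $u$ is finitely generated, then $0\le d_u(\rho,\sigma)\le C\min(|\rho|,|\sigma|)$ for some constant $C$. Also $d_u$ vanishes on parallel pairs. Let $\pi_k\to\pi$ and $\pi'_l\to\pi'$ from within $V_0$. Two applications of dominated convergence give
$$d_{t.u}(\pi,\pi')=\lim_k\lim_l\int_{Y_1}d_u(\pi_kA,\pi'_lA)\,d\nu=\int_{Y_1}d_u(\pi A,\pi'A)\,d\nu .$$
Such $u$ span a dense subspace, so the homogeneous map $h_0$ is additive.

*Step 4: the HMM.* Since $x\mapsto[x]A$ is continuous in measure, it has a jointly Borel version $A_x(y)$. Take the observation space to be the disjoint union of $Y_1$ and $\mathbb DX'$. Define $H_x$ to be $\nu(dy)A_x(y)(dx')$ on the first part, and $h_0([x])(d\rho)\,\rho(dx')$ on the second. Its weight is $t.\mathbf1.[x]\le1$, and
$$\mathrm{wp}.H.u.\pi=\int_{Y_1}u\Big(\int A_x(y)\,d\pi(x)\Big)d\nu(y)+\iint u\,dh_0([x])\,d\pi(x).\tag{12}$$
By Step 3, this equals $t.u.\pi$ for finitely supported $\pi$.

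For general $\pi\in\mathbb DX$, apply that equality to the empirical distribution of $k$ independent samples from $\pi$, and take expectations. As $k\to\infty$, the expectation of $t.u$ tends to $t.u.\pi$ by continuity. The second term of (12) has the correct expectation for every $k$.

For the first term, the law of large numbers gives convergence in mean for almost every $y$. The expectations are dominated by the $\nu$-integrable function $(\max u)\int|A_x(y)|\,d\pi(x)$. So $t=\mathrm{wp}.H$. ∎

## 6. Demonic choice

In this section $X$ is finite, and we weaken linearity in $u$.

**Definition 6.1 (Demonic transformers and extensions).** A *demonic transformer* is a monotonic, positively homogeneous and super-additive map $t:\mathbb UX'\to\mathbb UX$ with $t.(u+\mathbf1)\le t.u+\mathbf1$.

A *demonic extension* of $t$ to $Z$ is a demonic transformer $T$ satisfying (E1) and
$$T.(U+m_z)\le T.U+m_z\qquad\text{for all }U,z.\tag{13}$$

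For linear $T$, condition (13) is just (E2).

**Theorem 6.2 (Characterisation of demonic choices).** A demonic transformer $t$ is the pointwise infimum of $\mathrm{wp}.H$ over a non-empty set of HMM's just when it has a demonic extension to every finite $Z$.

*Proof.* For necessity, take the infimum of the extensions (3). Using normal forms, we see that for fixed $U$ these are equicontinuous in $\Pi$. Their infimum is therefore a UM, and the remaining conditions pass to infima.

For sufficiency, let $T$ be a demonic extension. We claim that for any $\Pi$ and any UM $U_0$, there is a finite measure $\lambda$ on $\mathbb D(Z\times X')$ with
$$\int U\,d\lambda\ge T.U.\Pi\ \text{ for all UM's }U,\qquad\int U_0\,d\lambda=T.U_0.\Pi,\qquad\int m_z\,d\lambda\le|\Pi_z|.\tag{14}$$
To see this, define for continuous $\phi$
$$\tau(\phi)=\sup\Big\{T.U.\Pi-\sum_za_z|\Pi_z|\ :\ U\text{ a UM},\ a\ge0,\ U-\sum_za_zm_z\le\phi\Big\}.$$
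By (13) and monotonicity, $\tau(U)=T.U.\Pi$ for every UM $U$. The functional $\tau$ is finite, monotonic, positively homogeneous and super-additive, and $\tau(-m_z)\ge-|\Pi_z|$.

Hahn–Banach gives a linear functional above $\tau$ that agrees with it at $U_0$. That functional is positive, so the Riesz theorem gives (14).

Apply (14) to $\Pi|_W$, with $U_0=u^{e_W}$. Under the resulting $\lambda$, the rows outside $W$ vanish almost everywhere. Thus
$$T.u^{e_W}.\Pi\ \ge\ T.u^{e_W}.(\Pi|_W)=\int u^e\,d\lambda\ \ge\ t.u.(e_W\Pi).\tag{15}$$

Now fix a UM $u_0$ and a full-support prior $\pi$. Take $Z=X\times\{1,\dots,N\}$ and $\Pi_{(x,j)}=\pi_x[x]/N$. Choose $\lambda$ as in (14), with $U_0=u_0^e$. Let $A(R)$ be the matrix with rows
$$A(R)_x=\pi_x^{-1}\sum_jR_{(x,j)} .$$
By (14), the measure $\lambda$ and the matrices $A(R)$ define an HMM $H^N$. Since $\pi A(R)=eR$, we have $\mathrm{wp}.H^N.u_0.\pi=t.u_0.\pi$.

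Let $\sigma_x=\pi_xk_x/N$, with integers $0\le k_x\le N$. Consider all sets $W\subseteq Z$ containing exactly $k_x$ elements above each $x$. Each has $e_W\Pi=\sigma$, and the average of $e_WR$ over them is $\sigma A(R)$. Concavity of $u$, with (14) and (15), gives
$$\mathrm{wp}.H^N.u.\sigma\ge t.u.\sigma\qquad\text{for every }u.$$

Let $H$ be a limit point of the normal forms of $H^{1!},H^{2!},\dots$. By continuity and homogeneity in $\sigma$, we have $\mathrm{wp}.H\ge t$ everywhere, with equality at $(u_0,\pi)$.

So $t$ is the infimum of $\{\mathrm{wp}.H:\mathrm{wp}.H\ge t\}$ at full-support priors. Both sides are continuous, so they agree at all priors. ∎

Example 2.4 shows the difference between the two kinds of extension. It has no linear extension to even one bit, by Theorem 4.4. But it is a demonic choice: the demon picks a value $x_0$, and the coin is revealed just when the initial state was $x_0$.

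## 7. Related work

The duality between transformers and abstract HMM's, and its proof by the Riesz theorem, are due to McIver, Morgan and Rabehaja [1]. They also characterise finitely supported pure channels by a multiplicative law. Theorem 4.4 covers arbitrary state updates. Chen, McIver and Morgan [5] develop the backwards view into a source-level logic.

Collateral variables are studied in [1, §12] and by Bordenabe, McIver, Morgan and Rabehaja [2], who leave collateral-aware healthiness conditions for future work. Rabehaja, McIver, Morgan and Struth [3] present programs as natural transformations of correlations. Chen, McIver and Morgan [4] prove soundness of healthiness conditions for a language with demonic choice and non-termination. Their conditions include commutation with partial assignments to collateral state.

The idea of recovering a program by copying its initial state into the collateral variable belongs to that line of work, and we use it in Theorem 5.3. Once commutation is assumed, that step is short. Our contribution is to derive the commutation it needs from concavity alone, and to determine how large the collateral type must be.

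Theorems 5.3 and 5.4 parallel Choi's results [7, 8]: an $n$-positive map on $n\times n$ matrices is completely positive, while an $(n-1)$-positive one need not be. Our use of a signed measure whose negative part disappears under projection is in the spirit of the examples of Weil [9] and Neyman [10] concerning zonoids and subspaces of $L_p$. The separation step in §6 follows the pattern of Morgan, McIver and Seidel's characterisation of expectation transformers [11].

## 8. Conclusions and prospects

The healthiness conditions of [1] allow behaviour that depends on the adversary's prior. Imposing the same conditions in the presence of an unused variable removes that behaviour, and leaves the HMM's. For finitary transformers one bit is enough, however large the state space. For general transformers on $n\ge3$ states, exactly $n$ collateral values are needed.

Two questions about the size of the collateral type remain open. For two states and non-finitary transformers, we have shown that three values suffice and that one does not, but we have not decided whether two do. For demonic transformers, we do not know whether a collateral type of bounded size is enough.
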